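\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{explanation}[theorem]{Explanation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\Fil}{{\rm Fil}^4_{\aleph_1}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\hrtg}{{\rm hrtg}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\gy}{{\mathfrak y}}

\begin{document}

\title[The representation theorem]{pcf without choice: a short proof of
the representation theorem}
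\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E04, 03E05}
\keywords{set theory, weak axiom of choice, pcf, Galvin--Hajnal rank}

\begin{abstract}
Shelah proved in $\ZF+\DC$ that if $[\lambda]^{\aleph_0}$ can be well
ordered, then every function from a set $Y$ to $\lambda$ is a countable
union of members of a few well ordered families, whose index set depends
only on $Y$. We give a short self-contained proof, with the same index
set and the same orderings by rank. It builds no closure operation and
never compares the ranks of two filters. We also note that if the
countable subsets of every ordinal can be well ordered, then every
successor of a singular cardinal is regular and not measurable.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent
\S0 \quad Introduction

\S(0A) \quad Background, aims and results

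\S(0B) \quad Preliminaries
\begin{quote}
[We fix notation and prove the one fact on ranks that is needed,
\ref{least}.]
\end{quote}

\noindent
\S1 \quad Representing ${}^Y\lambda$
\begin{quote}
[The theorem, \ref{main}, its consequences for well orderability,
\ref{wo}, and their proofs.]
\end{quote}

\noindent
\S2 \quad Concluding remarks
\begin{quote}
[Branches of trees, \ref{tree}, and successors of singular cardinals,
\ref{succ}. Nothing here is used in \S1.]
\end{quote}

\section{Introduction}

\subsection{Background, aims and results}\
\medskip

Continuing \cite{Sh497}, Shelah argued in \cite{Sh835} that dependent
choice, together with a well ordering of the countable sets of ordinals,
is enough choice for a good part of pcf theory. The central result there
is a representation theorem. We state it in words now, and precisely in
\ref{main}.

\begin{theorem}[{\cite[1.2]{Sh835}}]
\label{intro}
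{\rm [DC]} Suppose that $[\lambda]^{\aleph_0}$ is well orderable and
$Y\ne\emptyset$. There are families $\cF_\gy$ of partial functions from
$Y$ to $\lambda$, each well ordered by a Galvin--Hajnal rank, such that
every $f\in{}^Y\lambda$ is a countable union of members of these
families. The index $\gy$ ranges over a set $\Fil(Y)$ which does not
depend on $\lambda$.
\end{theorem}

The shortest earlier proof known to us is that of \cite{Sh835}, with its
first part replaced by the simpler construction in
\cite[0.6=Lz8]{Sh1005}. It proceeds as follows.
\begin{enumerate}
\item[(A)] Build a closure operation on $\lambda$ with a descending chain
condition, and estimate the cardinality of a closure.
\item[(B)] Compare the ranks of $f$ modulo the various filters $D+A$.
The partition formula for these ranks shows that the sets $A$ which raise
the rank form an $\aleph_1$-complete ideal $J[f,D]$, modulo which $f$ is
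determined by its rank. This is quoted from \cite{Sh71} and
\cite[\S5]{Sh589}.
\item[(C)] Starting from the filter $D$ dual to the part of $f$ already
represented, find a set $Z$, large modulo $J[f,D]$, on which the closure
of the range of $f$ has stabilized. Then pass from $D$ to $D+Z$, which
must change neither the rank nor the ideal.
\end{enumerate}

Our aim is to prove the same theorem with less. The main change is that
$Z$ is chosen first, as a minimal counterexample, and the filter is
defined from it afterwards. So there is no passage from $D$ to $D+Z$, and
ranks are computed for a single filter. All that remains of (B) is a short
induction on pointwise minima. In place of (A) we use one function from
countable sets of ordinals to ordinals. It is never iterated, and as it
takes single ordinals as values, the bound on cardinalities is immediate.
The whole proof consists of Claim \ref{least} and the proof of
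\ref{main}, and it quotes no other result.

\begin{explanation}
We want to recover $f$, on some set $Z$, from one ordinal and from data
that depend only on $Y$. Two things are needed. First, the rank of $f$
modulo a filter $D$ determines $f$ modulo a suitable larger filter $E$,
because modulo $E$ the function $f$ is the least one of its rank. Second,
we have to pass from the class of $f$ modulo $E$ to actual values. A well
ordering of $[\lambda]^{\aleph_0}$ lets us guess some term of any
$\omega$-sequence from the later terms. Hence, if $f$ is a counterexample,
there is an unrepresented set $Z$ such that all the values of $f$ on $Z$
are guessed from each unrepresented subset of $Z$. The ordinals guessed
from every member of $E$ then form a small set $K$, which depends only on
the class of $f$ and contains these values. It remains to record their
positions in $K$.
\end{explanation}

The ingredients have the following sources. The ideal of represented sets
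and the coding by positions are taken from the proof in \cite{Sh835}, and
intersections over a filter are used in \cite[2.11, 2.13]{Sh835}. The rank
is that of Galvin and Hajnal \cite{GH}. The statement $(*)$ in the proof
of \ref{least} is a form of the partition formula, and the filter obtained
there is the dual of Shelah's $J[f,D]$, differently described. The
function in $\circledast_1$ and the descent in $\circledast_4$ are adapted
from the proof by Galvin and Prikry \cite{GP} of the Erd\H{o}s--Hajnal
theorem \cite{EH} on $\omega$-J\'onsson functions. What is new is the
arrangement, which makes the other steps unnecessary. We do not treat the
weaker axioms studied in \cite[\S2]{Sh835}.

\subsection{Preliminaries}\
\medskip

\begin{convention}
We work in $\ZF+\DC$, so countable choice is available. Throughout, $Y$ is
a non-empty set and $\kappa,\lambda,\mu$ are infinite well ordered
cardinals. A \emph{filter} is always proper and closed under countable
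intersections.
\end{convention}

\begin{notation}
1) $[A]^{\aleph_0}$ is the set of countably infinite subsets of $A$, and
$[A]^{\le\aleph_0}$ is the set of finite or countably infinite ones. The
image of $W$ under $g$ is $g[W]$.

\noindent
2) $\hrtg(A)$ is the least non-zero ordinal onto which $A$ cannot be
mapped. So a non-empty set of ordinals included in an image of $A$ has
order type $<\hrtg(A)$.

\noindent
3) For a filter $D$ on $Y$, $g<_D k$ means $\{y:g(y)<k(y)\}\in D$, and
similarly for $\le_D$ and $=_D$. The filter generated by $D\cup\{Z\}$ is
$D+Z$.
\end{notation}

\begin{definition}
For a filter $D$ on $Y$ and $g\in{}^Y\lambda$ let
\[
\rk_D(g)=\sup\{\rk_D(k)+1:k\in{}^Y\lambda\text{ and }k<_D g\}.
\]
\end{definition}

The relation $<_D$ is well founded: otherwise $\DC$ gives an infinite
descending sequence, and this sequence descends at some point of $Y$. So
the rank is an ordinal. It depends only on $g$ modulo $D$, so it makes
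sense for a function whose domain belongs to $D$, and it does not change
when $\lambda$ is increased.

\begin{claim}
\label{least}
From a filter $D$ on $Y$ and $f\in{}^Y\lambda$ we can define a filter
$E=E[f,D]\supseteq D$ such that $f\le_E k$ for every $k\in{}^Y\lambda$
with $\rk_D(k)\ge\rk_D(f)$.
\end{claim}

\begin{proof}
Taking minima pointwise, we show by induction on $\alpha$ that
\begin{enumerate}
\item[$(*)$] if $\rk_D(k_n)\ge\alpha$ for all $n<\omega$, then
$\rk_D(\min_n k_n)\ge\alpha$.
\end{enumerate}
[Why? Given $\beta<\alpha$, choose $k'_n<_D k_n$ of rank $\ge\beta$. Then
$\min_n k'_n<_D\min_n k_n$, and $\min_n k'_n$ has rank $\ge\beta$ by the
induction hypothesis. So $\min_n k_n$ has rank $>\beta$.]

Let $E$ consist of the subsets of $Y$ which include a set of the form
\[
\{y\in A:f(y)\le k(y)\},\qquad\text{where }A\in D\text{ and }
\rk_D(k)\ge\rk_D(f).
\]
By $(*)$, the sets of this form are closed under countable intersections.
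None of them is empty, since that would give $k<_D f$. So $E$ is a filter,
and taking $k=f$ shows that $D\subseteq E$.
\end{proof}

\section{Representing ${}^Y\lambda$}

\begin{definition}
\label{fil}
$\Fil(Y)$ is the set of quadruples $\gy=(D_1,D_2,h,Z)$ such that
\begin{enumerate}
\item[(a)] $D_1\subseteq D_2$ are filters on $Y$, and $Z\in D_2$;
\item[(b)] $h$ is a function from $Y$ to some ordinal
$\alpha<\hrtg([Y]^{\le\aleph_0})\cup\omega$.
\end{enumerate}
For such $\gy$ we write $Z^\gy=Z$ and $D^\gy=D_1+Z$.
\end{definition}

\begin{remark}
1) The bound in (b) equals $\hrtg([Y]^{\aleph_0})\cup\omega$. For finite
$Y$ both are $\omega$. For infinite $Y$, $\DC$ gives a bijection between
$Y$ and the disjoint union of $Y$ and $\omega$, so $[Y]^{\aleph_0}$ maps
onto $[Y]^{\le\aleph_0}$.

\noindent
2) This is the index set for which the theorem is proved in \cite{Sh835}.
In the arXiv text of Definition 1.1(1)(c) there, the bound is printed as
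$\hrtg(Y)\cup\omega$, which we take to be a misprint. The proof there
(steps $\circledast_{12}$ and $\circledast_{13}$) uses
$\hrtg([Y]^{\aleph_0})$, as do \cite[0.5, 1.6(2)]{Sh835}, and
\cite[0.10=Lz11]{Sh1005} restates the definition with
$\hrtg([Y]^{\le\aleph_0}\times\partial)\cup\omega$, where
$\partial\ge\aleph_1$. The theorem for our bound implies it for any larger
one: let $\cF_\gy=\emptyset$ for the additional indices.
\end{remark}

\begin{theorem}
\label{main}
{\rm [DC]} If $[\lambda]^{\aleph_0}$ is well orderable, then there is a
sequence $\langle\cF_\gy:\gy\in\Fil(Y)\rangle$ with the following
properties:
\begin{enumerate}
\item[$(\alpha)$] the members of $\cF_\gy$ are functions from $Z^\gy$ to
$\lambda$;
\item[$(\beta)$] $\rk_{D^\gy}$ is one-to-one on $\cF_\gy$, so comparison
of ranks well orders $\cF_\gy$;
\item[$(\gamma)$] for every $f\in{}^Y\lambda$ there is a sequence
$\langle\gy_n:n<\omega\rangle$ in $\Fil(Y)$ such that
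$Y=\bigcup_n Z^{\gy_n}$ and $f\rest Z^{\gy_n}\in\cF_{\gy_n}$ for all $n$.
\end{enumerate}
\end{theorem}

As in \cite[1.3, 3.6(1)]{Sh835}, one deduces:

\begin{conclusion}
\label{wo}
Suppose that $[\alpha]^{\aleph_0}$ is well orderable for every ordinal
$\alpha$.

\noindent
1) Let $X={}^\omega(\Fil(Y))$. For some ordinal $\zeta$, a subset of
$X\times\zeta$ maps onto ${}^Y\lambda$. Thus ${}^Y\lambda$ is the union of
a family of uniformly well ordered sets indexed by $X$. It is also the
union of a well ordered family of images of subsets of $X$.

\noindent
2) If $\cP(\cP(\kappa))$ is well orderable, then so is
${}^\kappa\lambda$.
\end{conclusion}

\begin{proof}[Proof of \ref{wo}]
1) Let $\alpha$ exceed $\rk_D(g)$ for all filters $D$ on $Y$ and all
$g\in{}^Y\lambda$. By $(\beta)$ and $(\gamma)$, each $f\in{}^Y\lambda$ is
determined by some $\langle\gy_n:n<\omega\rangle\in X$ together with
$\langle\rk_{D^{\gy_n}}(f):n<\omega\rangle\in{}^\omega\alpha$. The set
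${}^\omega\alpha$ is well orderable, being included in
$[\omega\times\alpha]^{\aleph_0}$.

\noindent
2) Let $Y=\kappa$ and $\mu=|\cP(\cP(\kappa))|$. Then
$|{}^\kappa\mu|=\mu$, and $\hrtg([\kappa]^{\le\aleph_0})\le\mu$ by
Cantor's theorem. So $|X|\le\mu$, and part (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a well ordering $<_*$ of $[\lambda]^{\aleph_0}$. It is used only for
the following.
\begin{enumerate}
\item[$\circledast_1$] There is $F:[\lambda]^{\le\aleph_0}\to\lambda$ such
that for every sequence $\langle\beta_n:n<\omega\rangle$ in $\lambda$
there are $n$ and $u\subseteq\{\beta_m:m>n\}$ with $F(u)=\beta_n$.
\end{enumerate}
[Why? For $u\subseteq\lambda$ of order type $\omega$, let $u^*$ be the
$<_*$-first set of order type $\omega$ which differs from $u$ by a finite
set, and let $F(u)=\max(u^*\setminus u)$ if $u^*\nsubseteq u$. Let
$F(\{\beta\})=\beta$, and let $F$ be $0$ in all other cases.

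If the given sequence has a repetition, a singleton serves as $u$.
Otherwise, passing to a subsequence, we may assume that it is increasing.
Let $v=\{\beta_n:n<\omega\}$. The sets $v$ and $v^*$ have the same
supremum, so their finitely many differences lie below some $\beta_n$. For
$u=\{\beta_m:m>n\}$ we have $u^*=v^*$, hence $F(u)=\beta_n$.]

For $g\in{}^Y\lambda$, $W\subseteq Y$ and a filter $E$ on $Y$, put
\[
S_g(W)=\{F(g[s]):s\in[W]^{\le\aleph_0}\},\qquad
K(g,E)=\bigcap_{W\in E}S_g(W).
\]
\begin{enumerate}
\item[$\circledast_2$] If $g=_E k$ then $K(g,E)=K(k,E)$.
\end{enumerate}
[Why? As $S_g(W)$ and $S_k(W)$ increase with $W$, both intersections may
be restricted to those $W\in E$ on which $g$ and $k$ agree.]

We now define the families.
\begin{enumerate}
\item[$\circledast_3$] For $\gy=(D_1,D_2,h,Z)\in\Fil(Y)$, let $\cF_\gy$ be
the set of restrictions $g\rest Z$ of those $g\in{}^Y\lambda$ which
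satisfy:
\begin{enumerate}
\item[(a)] $g\le_{D_2}k$ for every $k\in{}^Y\lambda$ with
$\rk_{D^\gy}(k)\ge\rk_{D^\gy}(g)$;
\item[(b)] for each $z\in Z$, $g(z)$ is the $h(z)$-th member of
$K(g,D_2)$.
\end{enumerate}
\end{enumerate}
Clause $(\alpha)$ is clear. For $(\beta)$, suppose that $g$ and $k$ both
satisfy (a) and (b), and have the same rank modulo $D^\gy$. By (a),
$g=_{D_2}k$. So $K(g,D_2)=K(k,D_2)$ by $\circledast_2$, and
$g\rest Z=k\rest Z$ by (b).

For $(\gamma)$, fix $f\in{}^Y\lambda$. Call $Z\subseteq Y$ \emph{good} if
$f\rest Z\in\cF_\gy$ for some $\gy$ with $Z^\gy=Z$. Let $I$ be the family
of subsets of $Y$ covered by at most countably many good sets. By
countable choice, $I$ is closed under countable unions, and it suffices to
show that $Y\in I$. Suppose not.
\begin{enumerate}
\item[$\circledast_4$] There is $Z\subseteq Y$, $Z\notin I$, such that
$f[Z]\subseteq S_f(W)$ whenever $W\subseteq Z$ and $W\notin I$.
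\end{enumerate}
[Why? Otherwise $\DC$ gives sets $Y=Z_0\supseteq Z_1\supseteq\cdots$, none
in $I$, and points $z_n\in Z_n$ with $f(z_n)\notin S_f(Z_{n+1})$. Apply
$\circledast_1$ to $\langle f(z_n):n<\omega\rangle$. We get $n$ and
$s\subseteq\{z_m:m>n\}\subseteq Z_{n+1}$ with $F(f[s])=f(z_n)$, a
contradiction.]

Fix such a $Z$. We show that it is good, contradicting $Z\notin I$. Let
\[
D=\{W\subseteq Y:Z\setminus W\in I\},\qquad E=E[f,D],\qquad K=K(f,E).
\]
Here $D$ is a filter containing $Z$, and $E$ is given by \ref{least}. If
$W\in E$ then $W\cap Z\notin I$, since otherwise
$Y\setminus W\in D\subseteq E$. Hence $f[Z]\subseteq K$ by
$\circledast_4$. Define $h:Y\to\otp(K)$ by $h(z)=\otp(K\cap f(z))$ for
$z\in Z$, and $h(z)=0$ elsewhere. The set $K$ is included in $S_f(Y)$,
which is an image of $[Y]^{\le\aleph_0}$, so
$\otp(K)<\hrtg([Y]^{\le\aleph_0})$.

Thus $\gy=(D,E,h,Z)$ belongs to $\Fil(Y)$, and $D^\gy=D$. For this $\gy$,
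the function $f$ satisfies $\circledast_3$(a) by \ref{least}, and
$\circledast_3$(b) by the definition of $h$. So $f\rest Z\in\cF_\gy$, and
$Z$ is good.
\end{proof}

\begin{remark}
The sequence $\langle\cF_\gy:\gy\in\Fil(Y)\rangle$ is definable from $Y$,
$\lambda$ and $F$. So any function $F$ as in $\circledast_1$ can replace
the well ordering in the hypothesis. Also, only indices with $Z\in D_1$
are needed in $(\gamma)$.
\end{remark}

\section{Concluding remarks}

Two other results of \cite{Sh835} have short proofs which do not go
through \ref{main}. The first is \cite[3.1]{Sh835}. We use the same coding
as there, but only \ref{least} is needed.

\begin{claim}
\label{tree}
Let $\kappa$ be regular and uncountable. A well ordering of
${}^\kappa\mu$ can be defined from well orderings of ${}^{\kappa>}\mu$ and
of $\cP(\cP(\kappa))$.
\end{claim}

\begin{proof}
For $\eta\in{}^\kappa\mu$ and $i<\kappa$, let $f_\eta(i)$ be the position
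of $\eta\rest i$ in the given well ordering. Let $D$ be the filter of
co-bounded subsets of $\kappa$, and apply \ref{least} with $Y=\kappa$ and
$\lambda=|{}^{\kappa>}\mu|^+$. It suffices to show that
$\eta\mapsto(\rk_D(f_\eta),E[f_\eta,D])$ is one-to-one. If $\eta$ and
$\nu$ have the same image $(\alpha,E)$, then $f_\eta=_E f_\nu$. Since
$D\subseteq E$, we get $\eta\rest i=\nu\rest i$ for unboundedly many $i$,
so $\eta=\nu$.
\end{proof}

The second concerns successors of singular cardinals. Under the hypothesis
below, it removes the further assumptions on $\lambda$ made in
\cite[2.9, 3.3]{Sh835}; the question of doing so for regularity is raised
in \cite[\S(0A)]{Sh1005}. The proof combines known arguments. Step $(*)_1$
is due to Larson and Shelah \cite[3.1]{LS} (see also Goldberg
\cite[\S2]{Go}), step $(*)_2$ is the recursion from \cite[3.3]{Sh835}, and
the last step is Ulam's.

\begin{claim}
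\label{succ}
If $\lambda$ is singular and $[\lambda^+]^{\aleph_0}$ is well orderable,
then $\lambda^+$ is regular and not measurable. In particular, if
$[\alpha]^{\aleph_0}$ is well orderable for every $\alpha$, then there is
a proper class of regular cardinals.
\end{claim}

\begin{proof}
For $\gamma\le\lambda^+$ of cofinality $\omega$, let $c_\gamma$ be the
first cofinal subset of $\gamma$ of order type $\omega$ in a fixed well
ordering.
\begin{enumerate}
\item[$(*)_1$] We can define, uniformly for limit $\delta\le\lambda^+$, a
cofinal $e_\delta\subseteq\delta$ with $|e_\delta|\le\cf(\delta)$.
\end{enumerate}
[Why? If $\cf(\delta)=\omega$, take $c_\delta$. Otherwise, for
$\alpha<\beta<\delta$ let
\[
T_{\alpha,\beta}=\{\gamma<\delta:\cf(\gamma)=\omega\text{ and }
c_\gamma\cap[\alpha,\beta)\ne\emptyset\}.
\]
For each $\alpha$, some $T_{\alpha,\beta}$ meets every club of $\delta$.
If not, $\DC$ gives $\alpha<\beta_0<\beta_1<\cdots<\delta$ and clubs $C_n$
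disjoint from $T_{\alpha,\beta_n}$, with $\beta_m\in C_n$ for $m>n$. But
then $\sup_n\beta_n$ lies in every $C_n$ and in some $T_{\alpha,\beta_n}$.

Let $\varphi(\alpha)$ be the least such $\beta$. Obtain $e_\delta$ by
starting from $0$ and iterating $\varphi$, with suprema at limit stages,
for as long as we stay below $\delta$. Take any club $C$ of $\delta$ of
order type $\cf(\delta)$. The intervals $[\alpha,\varphi(\alpha))$ for
$\alpha\in e_\delta$ are pairwise disjoint, and each meets
$\bigcup\{c_\gamma:\gamma\in C,\ \cf(\gamma)=\omega\}$. This union has
cardinality at most $\cf(\delta)$, hence so does $e_\delta$.]
\begin{enumerate}
\item[$(*)_2$] We can define by recursion one-to-one functions
$p_\alpha:\alpha\to\lambda$ for all $\alpha<\lambda^+$, and also for
$\alpha=\lambda^+$ if $\lambda^+$ is singular.
\end{enumerate}
[Why? Let $p_0=\emptyset$, $p_{\alpha+1}(\alpha)=0$, and
$p_{\alpha+1}(i)=1+p_\alpha(i)$ for $i<\alpha$. At a limit stage $\delta$
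we have $\cf(\delta)\le\lambda$. As $\lambda$ is singular,
$\cf(\delta)<\lambda$, so $\otp(e_\delta)<\lambda$. For $i<\delta$ let
$\beta$ be the least member of $e_\delta$ above $i$, and let $p_\delta(i)$
code the pair $(\otp(e_\delta\cap\beta),p_\beta(i))$ under a fixed pairing
function on $\lambda$.]

There is no one-to-one function from $\lambda^+$ to $\lambda$, so
$\lambda^+$ is regular. Suppose that $U$ is a non-principal
$\lambda^+$-complete ultrafilter on $\lambda^+$. For each $i<\lambda^+$
there is a unique $j(i)<\lambda$ such that
$\{\alpha\in(i,\lambda^+):p_\alpha(i)=j(i)\}\in U$. Since each $p_\alpha$
is one-to-one, so is $j:\lambda^+\to\lambda$, a contradiction.
\end{proof}

\end{document}
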